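\documentclass{article}
\usepackage[total={6in, 8in}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\newcommand{\real}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\dx}{\mathrm{d}}

\title{A short proof that best-response and replicator dynamics\\ share their stable cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biggar and Papadimitriou (2026) state that, in any finite game, best-response dynamics and the replicator dynamic have the same stable periodic sequences of play. We give a simpler proof. An explicit bounded change of coordinates turns replicator trajectories into best-response trajectories, up to exponentially small errors, and summing these errors gives both implications. We require that the limit cycle contain no ties other than its own switches. A condition of this kind is already assumed in the main estimate of the original proof, and it cannot be omitted: two small games show that without it each implication is false.
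\end{abstract}

\section{Introduction}

Learning in games can cycle forever. Shapley \cite{shapley} found a $3\times3$ game in which fictitious play keeps passing through the same six profiles, and Jordan \cite{jordan} found another example with three players and two strategies each. Gaunersdorfer and Hofbauer \cite{gh} showed that in such games the time average of the \emph{replicator dynamic} (RD) approaches the same polygon as the \emph{best-response dynamics} (BRD), the continuous form of fictitious play.

Biggar and Papadimitriou \cite[Theorem 3.1]{bp} recently made this agreement a general principle: \emph{a periodic walk is stable under BRD exactly when it is stable under RD.} The principle is useful because BRD is piecewise linear, so that its stability is a matter of linear algebra. Their proof cuts each lap into short intervals, treats intervals with and without a switch separately, and propagates errors through bounds on logistic integrals. It then appeals to a spectral characterization of stability obtained from Perron--Frobenius theory for cones. Our aim is to give a more direct argument.

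\subsection*{Our contributions}

We prove the equivalence (Theorem~\ref{thm:main}) for all finite $N$-player games and all periodic walks, including walks that repeat profiles or arcs. We also show that the limit cycle is the same for both dynamics. There are two ideas.
\begin{enumerate}
\item \emph{One differentiation replaces the error analysis.} After subtracting an explicit bounded function, an RD trajectory has the velocity of BRD, up to an exponentially small error (Lemma~\ref{lem:coords}).
\item \emph{One convergent series replaces the spectral theory.} Take the $n$th switching point of an RD trajectory and run BRD backwards for $n$ switches. The resulting points converge, and the BRD trajectory from their limit stays a bounded distance from the RD trajectory. Both implications follow from this.
\end{enumerate}
When payoffs are positive, no eigenvalue appears in the proof. Arbitrary payoffs need one further argument, given in Section~\ref{sec:growth}.

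Our statement differs from the printed one by a necessary correction. We require the limit cycle to be \emph{regular}, meaning that its only ties are along the arcs of the walk. The main estimate of \cite{bp}, their Proposition 3.2, similarly assumes that trajectories keep away from the boundary of the region that follows the walk, but their theorem omits this assumption. Examples~\ref{ex:one} and~\ref{ex:two} show that both implications then fail. Regularity holds for every walk that passes the strict form of their spectral test (Proposition~\ref{prop:test}), and for every cyclic sink equilibrium of length greater than four (Corollary~\ref{cor:sink}). We use no result of \cite{bp}. We do not revisit their separate theorem that such sink equilibria are attractors.

\subsection{Related work}

The closest work is \cite{bp}. From it we take the problem, the arc matrices, and the idea that volume conservation should drive the implication from RD to BRD. Our change of coordinates is built from the antiderivative of the logistic function that appears in their estimates. Linear return maps for fictitious play were studied earlier by Krishna and Sj\"ostr\"om \cite{ks}.

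That RD resembles a piecewise linear flow at large scale is well known. Hofbauer, Sorin and Viossat \cite{hsv} proved that its time averages are perturbed solutions of BRD. Alishah, Duarte and Peixe \cite{adp} proved that rescaled return maps along the edges of a polytope converge to piecewise linear maps; see also \cite{pr}. Eigenvector criteria for a heteroclinic cycle to attract a set of positive measure were given by Podvigina \cite{podvigina} and by Garrido-da-Silva and Castro \cite{gc}; see \cite[Chapter 17]{hs} for the classical theory. For other recent stability criteria involving the preference graph, see Abbadi, Laraki and Mertikopoulos \cite{alm}.

Running one system forwards and a simpler one backwards is the wave-operator method of scattering theory, which Nelson \cite{nelson} used to prove Sternberg's linearization theorem. The wandering-set argument in Section~\ref{sec:growth} is the classical one behind Poincar\'e recurrence.

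\subsection*{Preliminaries}

Fix a game with finite strategy sets $S_1,\dots,S_N$ and utilities $u_1,\dots,u_N$. If two pure profiles $p$ and $q$ differ only for player $i$, put $\alpha_{pq}=u_i(q)-u_i(p)$. The \emph{preference graph} has an arc $p\to q$ of weight $\alpha_{pq}$ when this number is nonnegative.

We work in \emph{payoff space} $W=\prod_i\real^{S_i}$. The \emph{score} of a profile $p=(p^1,\dots,p^N)$ at $w\in W$ is $w[p]=\sum_i w^i_{p^i}$, and the profiles of greatest score are the \emph{leaders}. Let $u(p)\in W$ have entries $u(p)^i_s=u_i(s;p^{-i})$. Player $i$'s block of $u(p)$ does not depend on $p^i$. Hence, for $p,q$ as above, the linear function $g(w)=w[q]-w[p]$ satisfies
\begin{equation}\label{eq:same}
g(u(p))=g(u(q))=\alpha_{pq}.
\end{equation}

\subsubsection*{Dynamical systems}

Under BRD each player uses strategies of greatest accumulated payoff, so $\dot w=u(p)$ whenever $p$ is the only leader. Under RD player $i$ uses the mixed strategy $x^i=\operatorname{softmax}w^i$, so
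\[
\dot w=\sum_p z_p\,u(p),\qquad z_p=\frac{e^{w[p]}}{\sum_q e^{w[q]}}.
\]
RD preserves volume, because $\dot w^i$ does not depend on $w^i$. So does BRD along a walk: it moves by translations, and by \eqref{eq:same} its velocity normal to a switching hyperplane is the same on both sides.

\subsection{Periodic behavior}

Throughout, $c=(p_n)_{n\in\mathbb Z}$ is a walk of period $K$ in the preference graph. Its weights $\alpha_n=\alpha_{p_np_{n+1}}$ are positive, as they must be for the arc matrices of \cite{bp} to exist. Write
\[
a_n=\{p_n,p_{n+1}\},\qquad g_n(w)=w[p_{n+1}]-w[p_n],\qquad H_n=\ker g_n .
\]
A trajectory \emph{follows $c$} if time is divided into consecutive intervals $(t_{n-1},t_n)$, with $t_n\to\infty$, on which $p_n$ is the only leader apart from isolated instants. Its \emph{corners} are the points $w_n=w(t_n)\in H_n$. When we say that a trajectory follows $c$ from a point of $H_0$, we mean that this point is the corner $w_0$. The \emph{direction} of $w$ is $w/\|w\|$.

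\begin{defn}[Stable periodic play]\label{def:stable}
Let $L$ be a subset of the unit sphere, with a specified finite subset $F$. A trajectory \emph{tends to $L$} if it follows $c$, its directions have limit set $L$, and the directions of its corners accumulate only in $F$. The walk $c$ is \emph{stable} under a dynamic if all trajectories from some nonempty open subset of $W$ tend to the same $L$. It is \emph{regularly stable} if, in addition, at each point of $L$ the leaders all belong to one arc of $c$.
\end{defn}

Stability is Definition 1.4 of \cite{bp}. The finite set $F$ spells out their requirement that the limit be \emph{isolated}, in the sense used in the proofs of their Theorems 2.7 and 3.1. Regularity is the correction discussed above. We measure it by the \emph{margin}
\[
m(w)=\max_p w[p]-\min_n\max_{q\notin a_n}w[q],
\qquad\text{and put}\qquad \cone_\delta=\{w: m(w)\ge\delta\|w\|\}.
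\]
The margin is nonnegative, Lipschitz and positively homogeneous. It is positive exactly when one arc of $c$ contains all the leaders. So if $L$ is regular and $\delta=\frac12\min_L m$, every trajectory tending to $L$ eventually stays in $\cone_\delta$.

We use volume conservation in its usual form for return maps. The \emph{flux measure} $\nu$ on corners in $H_0$ has the bounded density $g_0(\dot w)$. The lap map $R\colon w_0\mapsto w_K$ is injective and preserves $\nu$, and a family of trajectories that follow $c$ and fill positive volume has positive flux. (RD trajectories that meet a switching hyperplane tangentially form a null set, by Sard's theorem, and are ignored.)

\section{Stable periodic play under best-response dynamics}

While $p_n$ leads, BRD moves in the direction $u(p_n)$. It reaches $H_n$ at the point
\[
M_nw=w-\frac{g_n(w)}{\alpha_n}\,u(p_n).
\]
Thus the \emph{arc matrix} $M_n$ is the projection onto $H_n$ along $u(p_n)$. By \eqref{eq:same}, $u(p_n)\notin H_{n-1}$, so $M_n$ maps $H_{n-1}$ isomorphically onto $H_n$. In particular, consecutive corners have comparable norms. Put
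\[
P_n=M_n\cdots M_1\colon H_0\to H_n,\qquad P_0=I,\qquad M=P_K .
\]
If BRD follows $c$ from $y\in H_0$, its corners are $P_ny$. The \emph{Poincar\'e matrix} $M$ preserves flux, again by \eqref{eq:same}, so $|\det M|=1$.

The main theorem needs only one fact about BRD: a basin of positive measure contains an open cone.

\begin{lem}\label{lem:cone}
Suppose that BRD tends to $L$ from every point of a set $Y\subseteq H_0$ of positive measure. Then $Y$ contains a basis $f_1,\dots,f_d$ of $H_0$ such that BRD tends to $L$ from every positive combination of the $f_i$. In particular, $c$ is stable under BRD.
\end{lem}
\begin{proof}
For $y\in Y$, the directions of $M^ky$ form an orbit of a homeomorphism of the sphere. Its limit set is finite, hence a periodic orbit. So, with $J=|F|!$, the directions of $M^{Jk}y$ converge to some $v\in F$. One $v$ serves for a subset of $Y$ of positive measure, and that subset contains a basis.

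Convergence in direction to $v$ passes to positive combinations. So does following $c$, which says that $p_n$ and $p_{n+1}$ lead at $P_ny$ and that $p_{n+1}$ is the only leader at $P_ny+P_{n+1}y$. Finally, $v$ determines the limit set and its corners: they are the directions of the polygon $v,P_1v,\dots,P_{JK}v$. Flowing the cone of positive combinations forwards gives the required open subset of $W$.
\end{proof}

The next result is a form of the spectral test of \cite[Theorem 2.7]{bp}. We include it to identify the regularly stable walks; Section~\ref{sec:rd} does not use it. Call $v\in H_0$ \emph{admissible} if the leaders of $P_nv$ are exactly $a_n$ for $0\le n\le K$.

\begin{prop}\label{prop:test}
If $M$ has a simple dominant eigenvalue $\lambda$ with an admissible eigenvector, then $\lambda>1$ and $c$ is regularly stable under BRD. The converse holds provided that the spectral radius of $M$ is not an eigenvalue with a nontrivial Jordan block.
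\end{prop}
\begin{proof}
If $v$ is the eigenvector, then $v$ and $\lambda v$ have the same leaders, so $\lambda>0$. Dominance and $|\det M|=1$ give $\lambda>1$. For $y$ near $v$, the points $\lambda^{-k}M^ky$ stay near $v$ and converge to a positive multiple of it. So BRD follows $c$ from $y$ and tends to the polygon through $v$, which is regular.

Conversely, take $v$, $J$ and the $f_i$ from the proof of Lemma~\ref{lem:cone}. Regularity makes $v$ admissible. Any limit point of $M^{Jk}/\|M^{Jk}\|$ has range $\real v$ and commutes with $M$, so $Mv=\lambda v$, with $\lambda>0$ as before. Each ratio $\|M^{J(k+1)}f_i\|/\|M^{Jk}f_i\|$ tends to $\lambda^J$, so $\lambda$ is the spectral radius. With no Jordan block, it has a left eigenvector $\ell$ with $\ell(v)=1$. Then $\lambda^{-Jk}M^{Jk}f_i\to\ell(f_i)v$ for every $i$, so $\lambda$ is simple and dominant.
\end{proof}

\section{Stable cycles under the replicator dynamic}\label{sec:rd}

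\begin{thm}\label{thm:main}
A periodic walk is regularly stable under BRD if and only if it is regularly stable under RD. The limit set $L$ is the same for both.
\end{thm}

Constants below depend only on the game, the walk and $\delta$, unless stated otherwise.

\subsection{Straightening the replicator dynamic}

For a profile $p$ on $c$, define
\[
\theta_p(w)=\sum_q\frac{\log\bigl(1+e^{w[q]-w[p]}\bigr)}{\alpha_{pq}}\,\bigl(u(q)-u(p)\bigr),
\]
where $q$ ranges over the profiles joined to $p$ by an arc of $c$, in either direction.

\begin{lem}[Change of coordinates]\label{lem:coords}
While $p$ leads along an RD trajectory, $\theta_p(w)=O(1)$ and
\[
\frac{\dx}{\dx t}\bigl(w-\theta_p(w)\bigr)=u(p)+O\bigl(e^{-m(w)}\bigr).
\]
\end{lem}
\begin{proof}
Each logarithm lies in $(0,\log2]$ and has bounded derivative, so we may assume $m=m(w)>0$. Let $\{p,q\}$ be an arc attaining the margin, and put $g=w[q]-w[p]$ and $\sigma=e^g/(1+e^g)$. Every other profile has probability at most $e^{-m}$. With \eqref{eq:same}, this gives
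\begin{equation}\label{eq:edge}
\dot w=u(p)+\sigma\bigl(u(q)-u(p)\bigr)+O(e^{-m}),\qquad \dot g=\alpha_{pq}+O(e^{-m}).
\end{equation}
Since $\frac{\dx}{\dx t}\log(1+e^g)=\sigma\dot g$, the $q$-term of $\theta_p$ has derivative $\sigma(u(q)-u(p))+O(e^{-m})$. Every other term has derivative $O(e^{-m})$.
\end{proof}

At a point with leaders $a_n$, both $\theta_{p_n}$ and $\theta_{p_{n+1}}$ equal $b_n+O(e^{-m})$, where
\[
b_n=\frac{\log 2}{\alpha_n}\bigl(u(p_{n+1})-u(p_n)\bigr)\in H_n .
\]
We now integrate from one corner to the next.

\begin{lem}[One segment]\label{lem:segment}
For every $\delta>0$ there is $\kappa>0$ with the following property. Let $w$ have leaders $a_{n-1}$ and sufficiently large norm $r$. Suppose that, under one of the two dynamics, the trajectory from $w$ plays $p_n$ and then switches to $p_{n+1}$, staying in $\cone_\delta$ up to that switch. Then the other dynamic also plays $p_n$ and switches to $p_{n+1}$, and the two paths are within $O(1)$ of each other. The RD switching point $w'$ satisfies
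\begin{equation}\label{eq:step}
w'-b_n=M_n(w-b_{n-1})+O(e^{-\kappa r}).
\end{equation}
\end{lem}
\begin{proof}
Write $p=p_n$. Since $w\in H_{n-1}$ and $u(p)\notin H_{n-1}$, the ray $w+tu(p)$ has norm at least $\varepsilon r$, for a constant $\varepsilon\in(0,1]$. It meets $H_n$ at time $T=-g_n(w)/\alpha_n=O(r)$. Put $\kappa=\delta\varepsilon/3$.

By \eqref{eq:edge}, RD starts by playing $p$. Run it until the first time $\tau>0$ at which $p$ is tied or the margin falls to $2\kappa r$. For $t\le\tau$, Lemma~\ref{lem:coords} gives
\begin{equation}\label{eq:line}
w(t)-\theta_p(w(t))=w-\theta_p(w)+tu(p)+O(te^{-2\kappa r}).
\end{equation}
Applying $g_n$, which is nonpositive at $w(t)$, shows that $\tau\le T+O(1)$. So the error in \eqref{eq:line} is $O(e^{-\kappa r})$, and $w(t)=w+tu(p)+O(1)$.

Under either hypothesis, the margin at time $\tau$ is therefore at least $3\kappa r-O(1)>2\kappa r$. So $p$ is tied at that time with some $q$, and \eqref{eq:edge} shows that $\alpha_{pq}>0$ and that RD switches to $q$. If the hypothesis concerns RD, then $q=p_{n+1}$ by assumption. If it concerns BRD, note that $q$ gains on $p$ along the ray and trails by only $O(1)$ at time $\tau\le T+O(1)$. At time $T$, every profile outside $a_n$ trails by at least $3\kappa r$. So again $q=p_{n+1}$.

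Now apply $M_n$ to \eqref{eq:line} at time $\tau$. It kills $u(p)$ and fixes $H_n$, which gives \eqref{eq:step}. In particular, the point $M_nw\in H_n$ is within $O(1)$ of $w'$, so its leaders are $a_n$. By linearity of scores, $p$ is the only leader strictly between $w$ and $M_nw$, so this segment is the BRD path.
\end{proof}

\subsection{Summing the errors}

Running BRD backwards from the $(n+1)$st corner magnifies an error by at most
\[
\Lambda_n=\max_{0\le j\le n+1}\|P_jP_{n+1}^{-1}\|,\qquad 1\le\Lambda_n\le C^{n+1}.
\]
The errors in \eqref{eq:step} are small enough to absorb this.

\begin{lem}[Growth]\label{lem:growth}
Let $c$ be regularly stable under either dynamic, with limit $L$, and let $\delta=\frac12\min_Lm$. There is a set $B\subseteq H_0$, with $\nu(B)>0$, from which the trajectories of that dynamic tend to $L$, stay in $\cone_\delta$, and satisfy
\begin{equation}\label{eq:sum}
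\sum_n\Lambda_ne^{-\kappa\|w_n\|}<\infty\qquad\text{for every }\kappa>0 .
\end{equation}
\end{lem}
\begin{proof}[Proof for positive payoffs]
Let $A\subseteq H_0$ be the set of points from which the trajectory tends to $L$ and stays in $\cone_\delta$. An open set of trajectories passes through $A$, so $\nu(A)>0$. Take $B=A$. Since payoffs are positive, $\|w_n\|$ is eventually at least a constant times $t_n$. Also $t_{n+1}-t_n$ is at least a constant times $\|w_n\|$, because $g_{n+1}$ must rise by at least $\delta\|w_n\|$ at bounded speed. So $t_n$ and $\|w_n\|$ grow geometrically, which gives \eqref{eq:sum}.
\end{proof}

Adding a constant makes all payoffs positive without changing the play. It does change the directions $w/\|w\|$, however, so we also prove the lemma for arbitrary payoffs in Section~\ref{sec:growth}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pull the corners of an RD trajectory back to $H_0$ by setting
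\[
y_n=P_n^{-1}(w_n-b_n).
\]
Whenever Lemma~\ref{lem:segment} applies at $w_n$, it gives $P_{n+1}(y_{n+1}-y_n)=O(e^{-\kappa\|w_n\|})$, and hence
\begin{equation}\label{eq:pull}
\|P_j(y_{n+1}-y_n)\|\le C\Lambda_ne^{-\kappa\|w_n\|}\qquad(0\le j\le n).
\end{equation}
Suppose that this holds for all large $n$, with summable right-hand side. Then $\|w_n\|\to\infty$. Taking $j=0$ shows that $y_n$ has a limit $y_\infty$, and summing over $n\ge j$ gives
\begin{equation}\label{eq:shadow}
w_j-b_j-P_jy_\infty\longrightarrow0 .
\end{equation}
So the RD trajectory and the polygonal path with corners $P_jy_\infty$ go to infinity a bounded distance apart. Their directions have the same limit set, and so do the directions of their corners. We use this in both implications.

\medskip
($\Rightarrow$) \emph{Suppose that $c$ is regularly stable under BRD.}
Apply Lemma~\ref{lem:cone} to the set $B$ of Lemma~\ref{lem:growth}, obtaining a basis $f_1,\dots,f_d\in B$. For large $\gamma$, let
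\[
Q=\Bigl\{\sum_i s_if_i:\ \gamma<s_i<2\gamma\Bigr\}.
\]
BRD tends to $L$ from every point of $Q$. On points with leaders $a_n$ the margin is a minimum of linear functions, so for $y\in Q$,
\[
m(P_ny)\ \ge\ \gamma\delta\sum_i\|P_nf_i\|\ \ge\ \tfrac\delta2\|P_ny\| .
\]
The first inequality also gives $\|P_ny\|\ge\beta\gamma\|P_nf_1\|$ for a constant $\beta>0$. This is large with $\gamma$, uniformly in $n$, because $\|P_nf_1\|\to\infty$.

It follows that $w=P_ny+b_n$ and $M_{n+1}w=P_{n+1}y+O(1)$ lie in $\cone_{\delta/3}$, with leaders $a_n$ and $a_{n+1}$ respectively. Their norms are comparable, and between them the margin is at least half the margin at the nearer end. So the BRD segment from $w$ lies in $\cone_{\delta'}$, for some $\delta'>0$ independent of $\gamma$, $y$ and $n$. Thus Lemma~\ref{lem:segment} applies at $w_n$ whenever $y_n\in Q$, and \eqref{eq:pull} gives
\[
\|y_{n+1}-y_n\|\le C\Lambda_ne^{-\kappa\|w_n\|}\le C'\Lambda_ne^{-\kappa\beta\gamma\|P_nf_1\|}.
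\]
By \eqref{eq:sum} and dominated convergence, the sum of these bounds tends to $0$ as $\gamma\to\infty$. Fix $\gamma$ so that the sum is less than $1$ and $Q$ contains a ball of radius $2$.

Start RD at $y_0+b_0$, with $y_0$ anywhere in the concentric open ball of radius $1$. By induction, RD follows $c$ and every $y_n$ lies in $Q$, as does $y_\infty$. By \eqref{eq:shadow}, RD tends to $L$. It crosses $H_0$ transversally at these starting points, so flowing them forwards gives an open subset of $W$.

\medskip
($\Leftarrow$) \emph{Suppose that $c$ is regularly stable under RD.}
Take $B$ from Lemma~\ref{lem:growth}. Along each trajectory from $B$, Lemma~\ref{lem:segment} applies at all late corners, so $y_\infty$ exists. By the theorems of Egorov and Lusin, we may shrink $B$ to a compact set with $\nu(B)>0$ on which the series \eqref{eq:sum} converges uniformly, for the $\kappa$ in \eqref{eq:pull}, and on which $w_0\mapsto y_\infty$ is continuous. Let $Y$ be the compact image of this map.

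By \eqref{eq:shadow}, the point $P_ny_\infty\in H_n$ is within $O(1)$ of $w_n$, so it has leaders $a_n$ for all large $n$, uniformly on $B$. Hence, for some $k_0$, BRD follows $c$ and tends to $L$ from every point of $M^{k_0}Y$.

By Lemma~\ref{lem:cone}, it remains to show that $Y$ has positive volume. As $w_0$ ranges over $B$, the point $y_{kK}$ ranges over $M^{-k}(R^kB-b_0)$. The volumes of these sets are bounded below by a positive constant, since $\nu(R^kB)=\nu(B)$, the density of $\nu$ is bounded, and $|\det M|=1$. By uniform convergence, every neighborhood of $Y$ contains one of them. So $Y$ has positive volume.
\end{proof}

\subsection{Growth for arbitrary payoffs}\label{sec:growth}

When payoffs can cancel, growth comes from volume conservation instead.

\begin{proof}[Proof of Lemma~\ref{lem:growth} in general]
Define $A$ as before, so that $\nu(A)>0$ and $RA\subseteq A$. For $w_0\in A$, put $v_k=w_{kK}-b_0$ under RD, and $v_k=w_{kK}$ under BRD. By Lemma~\ref{lem:segment}, there are $r_0,\eta>0$ such that, whenever $\|v_k\|\ge r_0$, the corners of the next lap have comparable norms and
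\[
v_{k+1}=Mv_k+\xi_k,\qquad \xi_k=O(e^{-2\eta\|v_k\|}).
\]

(\emph{Claim: the errors are summable on a set of positive measure.})
Choose a closed ball $V\subset H_0$ that misses the lines through the points of $F$ and has $\nu(A\cap V)>0$. Each orbit in $A$ visits $V$ only finitely often. So the set $B$ of points of $A\cap V$ that never return to $V$ has positive measure. The sets $R^kB$ are disjoint, and therefore
\[
\int_B\sum_ke^{-\eta\|v_k\|}\,\dx\nu\ \le\ C\int_{H_0}e^{-\eta\|v\|}\,\dx v<\infty .
\]
Replacing $B$ by a bounded subset of positive measure of some $R^kB$, we may assume that on $B$ all $\|v_k\|\ge r_0$ and $\sum_ke^{-\eta\|v_k\|}\le1$.

(\emph{Claim: if $\ell\ne0$, $\ell M=\mu\ell$ and $|\mu|\ge1$, then $\mu^{-k}\ell(v_k)$ has a nonzero limit almost everywhere on $B$.})
Here $\ell$ and $\mu$ may be complex. The limit exists because $\sum\|\xi_k\|<\infty$. Let $Z\subseteq B$ be the set where it vanishes. For large $r$ and $w_0\in Z$, let $k$ be the first index such that $\|v_j\|>r$ for all $j\ge k$. Then
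\[
\|v_k\|=O(r),\qquad |\ell(v_k)|\le\sum_{j\ge k}|\ell(\xi_j)|=O(\|\ell\|e^{-\eta r}).
\]
The map $w_0\mapsto R^kw_0$ preserves measure, even though $k$ depends on $w_0$, because the sets $R^jB$ are disjoint. It sends $Z$ into a slab whose volume tends to $0$ as $r\to\infty$. Hence $\nu(Z)=0$.

If $M$ has an eigenvalue with $|\mu|>1$, the last claim shows that $\|v_k\|$ grows geometrically almost everywhere on $B$, and \eqref{eq:sum} follows. Otherwise $|\det M|=1$ forces every eigenvalue to have modulus $1$, so $\Lambda_n$ grows at most polynomially. In that case $M$ is not diagonalizable: if it were, its powers would be bounded, and so would the $v_k$, contrary to the first claim. So we can choose $\ell\neq0$ and $\ell'$ with $\ell M=\mu\ell$ and $\ell'M=\mu\ell'+\ell$. The increments of $\mu^{-k}\ell'(v_k)$ are $\mu^{-k-1}\ell(v_k)+o(1)$, which have a nonzero limit almost everywhere. Thus $\|v_k\|$ grows at least linearly, and \eqref{eq:sum} follows again.
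\end{proof}

\section{Cyclic sink equilibria and irregular cycles}

We first check that Theorem~\ref{thm:main} covers the cycles of Shapley and Jordan. The following is the stability part of \cite[Theorem 4.1]{bp}.

\begin{corol}\label{cor:sink}
Let $c$ be a cycle of length $K>4$ in which $p_n\to p_{n+1}$ is the only arc leaving $p_n$, for every $n$. Then $c$ is regularly stable under both dynamics.
\end{corol}
\begin{proof}
For $w\in H_n$ and a strategy $s$ of player $i$ that does not occur in $a_n$, call $D_s=w^i_{p_n^i}-w^i_s$ the \emph{deficit} of $s$. The leaders are exactly $a_n$ when all deficits are positive. The step $M_n$ lasts for time $T=D_s/\alpha_n$, where $s$ is the entering strategy. Every other deviation from $p_n$ is strictly unprofitable. So each deficit on $H_n$ is its previous value (zero for the strategy that has just left) plus a positive multiple of $T$.

Call a strategy \emph{active} if it occurs on $c$. The matrix $M$ is the identity on the subspace where all active deficits vanish. It acts on the active deficits by a matrix $G$ with $|\det G|=1$. Every active strategy enters during each lap, so all entries of $G$ are positive. Also $G$ has size at least $2$, since otherwise $c$ would lie in a subgame with at most four profiles.

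By Perron's theorem for positive matrices, $G$ has a simple dominant eigenvalue $\lambda$ with a positive eigenvector. The determinant forces $\lambda>1$, so $\lambda$ is also simple and dominant for $M$. In the corresponding eigenvector of $M$, each inactive deficit satisfies $\lambda D>D$, and so is positive too. This eigenvector is therefore admissible, and Proposition~\ref{prop:test} and Theorem~\ref{thm:main} apply.
\end{proof}

We now show that regularity cannot be removed from either implication.

\begin{example}[Stable under BRD, never followed by RD]\label{ex:one}
In Jordan's game, three players choose $\mathsf H$ or $\mathsf T$. Player 1 wants to match player 2, player 2 wants to match player 3, and player 3 wants to differ from player 1. Success pays $1$ and failure pays $0$. The six profiles with exactly one unsuccessful player form a cycle $c$ as in Corollary~\ref{cor:sink}.

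Give players 1 and 2 a third strategy $*$, which counts as $\mathsf H$ when deciding whether another player has succeeded. Playing $*$ pays player 1 exactly $\frac12$. It pays player 2 the amount $\frac34$ if player 1 also plays $*$, and $\frac12$ otherwise. No player is indifferent between two strategies at any pure profile. With $d_i=w^i_*-\frac12(w^i_{\mathsf H}+w^i_{\mathsf T})$, both dynamics satisfy
\[
\dot d_1=0,\qquad \dot d_2=\tfrac14x^1_* .
\]

Under BRD, if $d_1,d_2<0$ initially, then $*$ never leads, the $d_i$ are constant, and play proceeds as in Jordan's game. The constants disappear on normalizing, so $c$ is stable.

Suppose that an RD trajectory followed $c$. At every switch of player 1, $x^1_*$ would equal the positive constant $e^{d_1}/(2+e^{d_1})$. Since $x^1_*$ is Lipschitz in time, this forces $d_2\to\infty$. But $d_2\le0$ at every switch of player 2 between $\mathsf H$ and $\mathsf T$. So no RD trajectory follows $c$.
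\end{example}

\begin{example}[Stable under RD, never followed by BRD]\label{ex:two}
Two players have strategies $(\mathsf H,\mathsf T,*)$. Let $\phi=(1,-1,0)$ and $\psi=(-1,-1,4)$, and put
\[
u_1(s,s')=1+\phi_s\phi_{s'}+\psi_s\psi_{s'},\qquad u_2=2-u_1 .
\]
Let $c$ be the 4-cycle on $\{\mathsf H,\mathsf T\}^2$. Along $c$, the strategy $*$ would pay player 2 the amount $5$, while $\mathsf H$ and $\mathsf T$ pay at most $1$. So no BRD trajectory follows $c$.

The mixed strategy $\hat x=(\frac25,\frac25,\frac15)$ pays either player $1$ against every strategy. Hence RD conserves $\sum_{i,s}\hat x_s\log x^i_s$, so trajectories that start near $(\hat x,\hat x)$ stay near it and $*$ never leads. The differences $\Delta_i=w^i_{\mathsf H}-w^i_{\mathsf T}$ are bounded and satisfy
\[
\dot\Delta_1=2(1-x^2_*)\tanh(\Delta_2/2),\qquad \dot\Delta_2=-2(1-x^1_*)\tanh(\Delta_1/2).
\]
If $(\Delta_1,\Delta_2)\neq0$, this vector rotates with angular speed bounded below, so RD follows $c$. Finally, $\langle\hat x,\dot w^i\rangle=1$ and the differences within each $w^i$ are bounded, so $w(t)=t\mathbf 1+O(1)$. Thus $c$ is stable under RD, and $L$ is the single point $\mathbf 1/\|\mathbf 1\|$. Unlike Example~\ref{ex:one}, this example relies on the sensitivity of $w/\|w\|$ to additive constants in the payoffs.
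\end{example}

\section{Conclusions and open problems}

Near a regular limit cycle, RD is BRD in slightly different coordinates, up to errors that can be summed. This is why the two dynamics have the same regularly stable walks. We close with two questions.
\begin{itemize}
\item (Irregular cycles:) Where three or more profiles tie, RD can give lasting weight to strategies that BRD never plays. Is there a finite test for stability under RD in this case?
\item (Other regularizers:) The cancellation in Lemma~\ref{lem:coords} rests on \eqref{eq:same} and on an antiderivative of the choice probability along an edge. For which other follow-the-regularized-leader dynamics does Theorem~\ref{thm:main} hold? The main obstacle is that the errors may decay too slowly for \eqref{eq:sum}.
\end{itemize}

\end{document}
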